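\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Leb}{{\mathrm{Leb}}}
\newcommand{\LP}{{\mathrm{LP}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ca}{{\mathsf a}}
\newcommand{\cb}{{\mathsf b}}
\newcommand{\bW}{{\mathbf W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The Critical Speed of Approximation for Zero Measure Spectrum]{Limit-Periodic Continuum Schr\"odinger Operators and the Critical Speed of Approximation for Zero Measure Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


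\begin{abstract}
Damanik, Fillman, and Lukic proved that a generic limit-periodic Schr\"odinger operator on the line has singular continuous Cantor spectrum of zero measure. We determine how well the potential may be approximated by periodic ones for this to remain true. For periods $T_n$, the critical error is $(T_nT_{n+1})^{-1/2}$. Zero measure is generic in every class with errors of larger order, and with a small power of $T_{n+1}/T_n$ to spare the spectrum has dimension zero for all nonzero couplings simultaneously. If $T_{n+1}$ is polynomially bounded in $T_n$, then errors of the critical order force absolutely continuous spectrum. For arbitrary periods this holds up to a logarithmic factor.
\end{abstract}

\maketitle

\textbf{MSC2020 Subject Class:} 34L40

\section{Introduction}

This paper concerns the operators
\[
H_V\phi=-\phi''+V\phi
\]
in $L^2(\R)$ whose potential $V$ is a uniform limit of real continuous periodic functions. Damanik, Fillman, and Lukic \cite{DFL} showed that for a generic such $V$ and all $\lambda>0$, the operator $H_{\lambda V}$ has purely singular continuous spectrum on a Cantor set of zero measure. For a dense set of $V$ they obtained Hausdorff dimension zero. They also proposed the speed of periodic approximation as a notion of regularity for limit-periodic potentials. We find the regularity at which their theorem stops being true.

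Fix a \emph{chain} of periods $0<T_0<T_1<\cdots$ with integer ratios $N_n=T_{n+1}/T_n$. Let $P_n$ be the space of real continuous $T_n$-periodic functions, and let
\[
e_n(V)=\inf_{U\in P_n}\|V-U\|_\infty .
\]
For a positive nonincreasing sequence $\omega=(\omega_n)$, the bounded continuous $V$ with $e_n(V)=o(\omega_n)$ form a Banach space $\LP^\omega$ with norm
\[
\|V\|_\omega=\|V\|_\infty+\sup_n e_n(V)/\omega_n .
\]
The choice $\omega\equiv1$ gives the uniform topology. The decisive quantity turns out to be
\[
\Delta_n=\omega_n\sqrt{T_nT_{n+1}}.
\]

\begin{theorem}\label{t:dim}
Suppose that $N_n^{-\varepsilon}\Delta_n\to\infty$ for some $\varepsilon>0$. Then there is a residual set $\mathcal C\subseteq\LP^\omega$ such that for all $V\in\mathcal C$ and all real $\lambda\ne0$, the spectrum of $H_{\lambda V}$ is purely singular continuous and is a perfect set of Hausdorff dimension zero. Its bounded subsets have lower box-counting dimension zero.
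\end{theorem}

For zero measure at a fixed coupling, the factor $N_n^{-\varepsilon}$ is not needed.

\begin{theorem}\label{t:meas}
Suppose that $\Delta_n\to\infty$. Then for all $V$ in a residual subset of $\LP^\omega$, the spectrum of $H_V$ is purely singular continuous and is a perfect set of zero Lebesgue measure.
\end{theorem}

On the other side of the threshold, no potential has spectrum of zero measure.

\begin{theorem}\label{t:ac}
Let $V$ be real, bounded, and continuous. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sup_n\sqrt{T_nT_{n+1}}\,e_n(V)<\infty$, and $T_{n+1}\le T_n^\kappa$ for some $\kappa$ and all large $n$;
\item[(b)] $\sup_n\sqrt{T_nT_{n+1}}\,(\log N_n)^3e_n(V)<\infty$.
\end{enumerate}
Let $\mathcal B$ be the set of $E$ for which all solutions of $-y''+Vy=Ey$ are bounded. Then $\Leb(\mathcal B\cap[E,2E])/E\to1$ as $E\to\infty$. In particular, $H_V$ has absolutely continuous spectrum.
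\end{theorem}

These hypotheses do not see the coupling constant, so we obtain an exact dichotomy.

\begin{corollary}
Suppose that $T_{n+1}\le T_n^\kappa$ for large $n$ and that $\Delta_n$ is monotone. Then zero measure spectrum is generic in $\LP^\omega$ if and only if $\Delta_n\to\infty$. Otherwise $H_{\lambda V}$ has absolutely continuous spectrum for every $V\in\LP^\omega$ and every $\lambda$. If $N_n$ is bounded, then $\Delta_n\to\infty$ is also equivalent to the full conclusion of Theorem~\ref{t:dim}.
\end{corollary}

For example, let $T_{n+1}\asymp T_n^\kappa$ with $\kappa\ge1$, and let $\omega_n=T_n^{-s}$. The conclusion of Theorem~\ref{t:dim} holds precisely when $s<(1+\kappa)/2$. For $T_n=2^n$ it holds whenever $2^n\omega_n\to\infty$, however slowly, and it fails when $2^n\omega_n$ is bounded.

\medskip

We now compare these results with earlier work. The construction in \cite{DFL} adapts one of Avila \cite{Avila} for discrete operators; see also \cite{DG}. Lower box-counting dimension zero was obtained on a dense set in \cite{DFG}, and zero-dimensional spectra for general word models in \cite{FGH}. These papers work in the uniform topology and let each new period be as large as the argument requires, so they give no prescribed speed of approximation. In the opposite direction, the Pastur--Tkachenko condition, that $e^{bT_{n+1}}e_n\to0$ for all $b$, gives purely absolutely continuous and homogeneous spectrum \cite{PT,FL}. For Jacobi matrices, a fixed large exponential rate suffices \cite{GS}. Counting gaps shows that $\sum T_{n+1}e_n<\infty$ gives spectrum of positive measure; compare \cite{Last}. Theorem~\ref{t:ac} assumes much less, but it does not assert that the spectrum is \emph{purely} absolutely continuous.

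Two points remain open. For chains that grow faster than (a) allows, a factor $(\log N_n)^3$ separates Theorems~\ref{t:meas} and \ref{t:ac}. For unbounded $N_n$, we do not know whether Theorem~\ref{t:meas} holds for all couplings simultaneously.

\medskip

Here is the reason for the threshold. Suppose that one period, of length $T$, reflects waves with amplitude $\rho$. A perturbation of size $a/T$ shifts phases by $a$ and so changes the reflection by $a\rho$. Applying such perturbations independently to $N$ periods produces a reflection of size $a\sqrt N\rho$. Thus a tiny initial reflection can be amplified from scale to scale when $a\gg N^{-1/2}$, and it decays when $a\ll N^{-1/2}$.

From \cite{Avila,DFL} we take the passage from large transfer matrices to short bands, and the Baire category argument. The amplification is measured by a concentration function as in the Kolmogorov--Rogozin inequality \cite{Rogozin}. Its square root growth comes from nonpositive curvature, as does the growth of joint displacement in \cite{BF}. We also use the classical action of Herglotz functions on Cauchy laws \cite{Letac}. The proof of Theorem~\ref{t:ac} borrows WKB phases and dyadic decompositions from Christ and Kiselev \cite{CK}.

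\medskip

Section~\ref{sec:prep} recalls some Floquet theory and develops the concentration estimates. Section~\ref{sec:small} constructs periodic potentials with thin spectrum. Theorems~\ref{t:dim} and \ref{t:meas} are proved in Section~\ref{sec:generic}, and Theorem~\ref{t:ac} in Section~\ref{sec:ac}.

\section{Preparatory Work}\label{sec:prep}

\subsection{Frames and Floquet Solutions}

Transfer matrices act on the vectors $(y',y)^\top$. A \emph{frame} for a real potential $U$ at a real energy $E$ is a solution $\psi$ of $-\psi''+U\psi=E\psi$ with $\im(\bar\psi\psi')=1$. It is \emph{bounded by $M$} on an interval if $|\psi|^2+|\psi'|^2\le M^2$ there. In that case $|\psi|\ge1/M$, and the transfer matrices between points of the interval have norm at most $M^2$.

Write a solution for the potential $U+w$, where $w$ may be complex, as $(y',y)=\ca(\psi',\psi)+\cb(\bar\psi',\bar\psi)$. Then
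\begin{equation}\label{e:voc}
\begin{pmatrix}\ca\\ \cb\end{pmatrix}'
=\frac{w}{2i}\begin{pmatrix}|\psi|^2&\bar\psi^2\\-\psi^2&-|\psi|^2\end{pmatrix}
\begin{pmatrix}\ca\\ \cb\end{pmatrix}.
\end{equation}
With $\Theta(x)=\frac12\int_0^xw|\psi|^2$, the fundamental matrix of \eqref{e:voc} is $\mathrm{diag}(e^{-i\Theta},e^{i\Theta})Z$, where $Z(0)=I$ and
\begin{equation}\label{e:Z}
Z'=\mathcal FZ,\qquad
\mathcal F=\frac{iw}2\begin{pmatrix}0&-\bar\psi^2e^{2i\Theta}\\ \psi^2e^{-2i\Theta}&0\end{pmatrix}.
\end{equation}
Suppose that $\int\|\mathcal F\|\le C$ on an interval and that the partial integrals of $\mathcal F$ there have norm at most $\eta$. Integration by parts shows that the propagator on that interval obeys
\begin{equation}\label{e:ibp}
\|Z-I\|\le C'\eta,\qquad \Big\|Z-I-\int\mathcal F\Big\|\le C'\eta\int\|\mathcal F\|.
\end{equation}

Let $U$ be $T$-periodic with discriminant $D$, and put $\gamma(E)=(1-D(E)^2/4)_+^{1/2}$. A frame with $\psi(x+T)=e^{i\vartheta}\psi(x)$ is a \emph{Floquet frame}. When $\gamma(E)>0$ there is a Floquet frame $\psi_E$, unique up to a phase, and $|\sin\vartheta|=\gamma$. We use the following standard facts; see \cite[Section~2]{DFL}. First,
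\begin{equation}\label{e:dos}
\vartheta'(E)=\frac12\int_0^T|\psi_E|^2,
\end{equation}
and $\vartheta$ increases by $\pi$ across each band. Second, at most $\frac T\pi\sqrt{R+\|U\|_\infty}+1$ bands meet $[-R,R]$. Finally, if $y''=qy$ with $q$ bounded and possibly complex, then
\begin{equation}\label{e:int}
|y(x)|^2+|y'(x)|^2\le C(\|q\|_\infty)\int_{x-1}^{x+1}|y|^2 .
\end{equation}

\subsection{Concentration of Random Transfer Matrices}

The group $\SL(2,\R)$ acts on the upper half-plane $\C_+$ by isometries of the hyperbolic metric $d$. Fix
\[
\alpha=1/36,\qquad\beta=1/6 .
\]
For a random element $A$ of $\SL(2,\R)$, define its \emph{concentration function} and its \emph{scale} by
\[
Q_A(r)=\sup_{z,w\in\C_+}\Prob\big(d(Az,w)<r\big),\qquad
\rho(A)=\inf_{r>0}r\,Q_A(r)^{-1/\alpha}.
\]
Thus $Q_A(r)\le(r/\rho(A))^\alpha$ for all $r$. We have $Q_{A^{-1}}=Q_A$, and conditioning gives $Q_{AB}\le\min(Q_A,Q_B)$ for independent $A$ and $B$. The suprema and infima can be taken over countable sets, so measurability causes no difficulty.

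Call a random element $S$ \emph{$a$-flexible} if, for all $r>0$ and $u,u',v,v'\in\C_+$,
\[
\Prob\big(d(Su,v)<r,\ d(Su',v')<r\big)\le\frac{r}{a\max\{d(u,u'),d(v,v')\}} .
\]
Then $S^{-1}$ is $a$-flexible too. A random shift of the potential produces flexibility, whatever the background.

\begin{lemma}\label{l:flex}
For $R,R'\ge1$ there is $c_0\in(0,1]$ with the following property. Let $L\ge8$, $0<a\le1$, and $1/R\le|\lambda|\le R$. Let $q$ and $\chi$ be real and continuous on $[0,L]$, with $|q|\le R'$, $0\le\chi\le1$, and $\chi=1$ on $[L/4,3L/4]$. Let $S(t)$ be the transfer matrix of $y''=(q+\lambda at\chi/L)y$ across $[0,L]$. If $t$ is uniform on $[-1,1]$, then $S(t)$ is $c_0a$-flexible.
\end{lemma}

\begin{proof}
We may take $\lambda>0$. Since $(\im y'\bar y)'=\lambda a(\im t)\chi|y|^2/L$, the matrix $S(t)$ maps $\overline{\C_+}$, including $\infty$, into $\C_+$ when $\im t>0$. Let $\zeta_1,\zeta_2\in S(i)\overline{\C_+}$, and let $y_k$ be the solutions with $y_k(L)=1$ and $y_k'(L)=\zeta_k$. Then $\im\zeta_k\ge\frac{\lambda a}L\int\chi|y_k|^2$. The Wronskian of $y_1$ and $y_2$ is $\zeta_1-\zeta_2$. Averaging it over $[3L/8,5L/8]$ and using \eqref{e:int} gives $|\zeta_1-\zeta_2|\le Ca^{-1}(\im\zeta_1\im\zeta_2)^{1/2}$. Hence
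\begin{equation}\label{e:weyl}
d(\zeta_1,\zeta_2)\le2\log(C/a).
\end{equation}

Let $\mathcal E\subseteq[-1,1]$ be the event in the definition of flexibility, and suppose that its probability $p$ is positive. Put $D=d(u,u')$, so that $|D-d(v,v')|<2r$. It suffices to prove $p\le Cr/(aD)$ when $D\ge4r$. Fix $t_0\in\mathcal E$ and $h\in\SL(2,\R)$ that sends $S(t_0)u$ and $S(t_0)u'$ to $ie^{-D/2}$ and $ie^{D/2}$. Let $g(t)=hS(t)S(t_0)^{-1}h^{-1}$. For $t\in\mathcal E$, the matrix $g=g(t)$ moves both points by less than $2r$. The identity
\[
4\sinh^2\big(\tfrac12d(g\cdot iy,iy)\big)=(g_{11}-g_{22})^2+(g_{12}/y+g_{21}y)^2
\]
at $y=e^{\pm D/2}$ gives
\[
|g_{11}-g_{22}|<2\sinh r,\qquad |g_{12}|,|g_{21}|<\frac{\sinh r}{\sinh(D/2)}\le\frac12 .
\]
So $g_{11}g_{22}\ge3/4$, which forces $|g_{11}|,|g_{22}|\ge e^{-r}/2$. Consequently $|g\cdot0|$ and $1/|g\cdot\infty|$ are less than $2\sinh(2r)/\sinh(D/2)\le8r/D=:\eta$.

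The harmonic measure of $(-\eta,\eta)$ seen from $g(t)\cdot0$ is a positive harmonic function of $t\in\C_+$, with boundary value $1$ on $\mathcal E$. Its value at $t=i$ is therefore at least $p/\pi$. Seen from a point $\zeta$, this harmonic measure is at most $3\eta/|\zeta|$. Thus $|g(i)\cdot0|\le3\pi\eta/p$, and in the same way $|g(i)\cdot\infty|\ge p/(3\pi\eta)$. These two points of $hS(i)\overline{\C_+}$ are at distance at least $2\log(p/3\pi\eta)$, so \eqref{e:weyl} yields $p\le C\eta/a$.
\end{proof}

The next lemma says that random products spread at least diffusively.

\begin{lemma}\label{l:diff}
There is an absolute constant $c_1\in(0,1)$ such that a product $Y$ of $k$ independent copies of $A$ satisfies $Q_Y(c_1\sqrt k\,\rho(A))\le0.99$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(A)$ and $r=c_1\sqrt k\rho$. Since $Q_A(\rho/2)\le0.99$, we may assume $r>\rho/2$. Suppose that $\Prob(d(A_k\cdots A_1z,w)<r)>0.99$. By conditioning on the later factors, each $X_l=A_l\cdots A_1z$ lies in some ball $B(w_l,r)$ with probability greater than $0.99$. Set
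\[
\varphi(s)=1-\cos\min\{s/(10r),\pi\},\qquad \Phi_l(y)=\Ex\,\varphi(d(X_l,y)).
\]
Along a unit speed geodesic, the distance to a point obeys $d''=(1-d'^2)\coth d$. So the second derivative of $\varphi\circ d$ is always at least $-(10r)^{-2}$, and it is at least $(10r)^{-2}\cos1$ where $d\le10r$. Hence $\Phi_l''\ge\frac12(10r)^{-2}$ on $B(w_l,9r)$. Also $\Phi_l(w_l)\le0.025$, while $\Phi_l\ge0.07$ outside $B(w_l,5r)$. It follows that $\Phi_l$ has a minimum point $y_l$ and that
\[
\Phi_l(y)\ge\min\Phi_l+c\min\{d(y,y_l)/r,1\}^2\quad\text{for all }y.
\]
Now $\Phi_{l+1}(y)=\Ex\,\Phi_l(A^{-1}y)$, and $d(A^{-1}y,y_l)\ge\rho/2$ with probability at least $0.01$. Thus $\min\Phi_{l+1}\ge\min\Phi_l+c'(\rho/r)^2$. As $0\le\Phi_l\le2$, we get $c'(k-1)\le2c_1^2k$. This is impossible for small $c_1$, because $k>1/(4c_1^2)$.
\end{proof}

A flexible factor placed between two others nearly squares the concentration.

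\begin{lemma}\label{l:square}
If $X,S,Y$ are independent and $S$ is $c_0$-flexible, then for all $r,\eta>0$,
\[
Q_{XSY}(r)\le(\eta/c_0)^{1/2}+Q_X(r/\eta)\,Q_Y(r/\eta).
\]
\end{lemma}

\begin{proof}
Put $u=Yz$, $v=X^{-1}w$, and $p=\Prob(d(Su,v)<r)$. Let $(u',v')$ be an independent copy of $(u,v)$. The Cauchy--Schwarz inequality in $S$ gives
\[
p^2\le\Prob\big(d(Su,v)<r,\ d(Su',v')<r\big).
\]
The part of this event where $\max\{d(u,u'),d(v,v')\}\ge r/\eta$ has probability at most $\eta/c_0$. The rest has probability at most $p\,Q_X(r/\eta)Q_Y(r/\eta)$. Solving the quadratic inequality for $p$ gives the claim.
\end{proof}

We combine the last two lemmas. For a large integer $\ell$, let $i_*$ be the least integer with $2^{i_*}\ge200\log\ell$, and put $k_i=\lfloor4^{-i-1}\ell\rfloor$. A \emph{word of length $\ell$} in $A$ is a product $X=X_0\cdots X_{i_*}$, where
\[
X_i=Y_{i,1}Z_{i,1}Y_{i,2}\cdots Z_{i,2^i-1}Y_{i,2^i}.
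\]
Here each $Y_{i,j}$ is a product of $k_i$ copies of $A$, each $Z_{i,j}$ is $c_0$-flexible, and all factors are independent. Note that $\sum_i2^{i+1}k_i\le\ell$ and $k_i\ge c\ell/\log^2\ell$.

\begin{lemma}\label{l:amp}
There is $c_2=c_2(c_0)>0$ such that, for large $\ell$, every word $X$ of length $\ell$ in $A$ satisfies
\[
Q_X(r)\le\big(r/(c_2\sqrt\ell\,\rho(A))\big)^\beta\quad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
Let $q=0.995$ and $r_i=c_1\sqrt{k_i}\rho(A)$. Let $J_i=[e^{-2^i/200},1]$ for $i<i_*$, and $J_{i_*}=(0,1]$. Each $Y=Y_{i,j}$ obeys
\[
Q_Y(xr_i)\le q\,x^{2^{-i}},\qquad x\in J_i .
\]
For $x\ge e^{-2^i/200}$ this follows from Lemma~\ref{l:diff}. In the remaining case, $i=i_*$ and $x\le1/\ell$. Then $Q_Y(xr_i)\le Q_A(xr_i)\le x^{\alpha/2}$, and we take the geometric mean of this bound and $0.99$.

Let $\eta_0=c_0(q-q^2)^2$. Suppose that two independent elements satisfy $Q(xr)\le qx^b$ on $J_i$, and join them by a $c_0$-flexible factor. Apply Lemma~\ref{l:square} with $\eta=\eta_0x^s$, where $s=4b/(1+4b)$. As $x^{1-s}\in J_i$, the product satisfies
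\[
Q(x\eta_0r)\le(q-q^2)x^{s/2}+q^2x^{2b(1-s)}=qx^{b'},\qquad b'=\frac{2b}{1+4b}.
\]
This step halves $1/b-4$. After $i$ steps starting from $b=2^{-i}$, we reach $1/b\le5$. Therefore $Q_X(x\eta_0^ir_i)\le x^{1/5}$ for $x\in J_i$, and trivially for $x\ge1$.

We have $\eta_0^ir_i\ge c(\eta_0/2)^i\sqrt\ell\rho(A)$. Given $y\in(0,1]$, take the least $i$ with $y\in J_i$, so that $2^i\le1+400\log(1/y)$. With $x=y(2/\eta_0)^i$ we obtain
\[
Q_X(cy\sqrt\ell\rho(A))\le\big(y(1+400\log(1/y))^C\big)^{1/5}\le C'y^{1/6}.\qedhere
\]
\end{proof}

In the construction a word is sampled once and then becomes part of the potential. The last lemma shows that new randomness at its two ends recovers its scale.

\begin{lemma}\label{l:regen}
Let $S,S'$ be independent and $a$-flexible, with $a\le1$. For fixed $g\in\SL(2,\R)$, put $\rho_g=\rho(SgS')$. If $Q_X(r)\le(r/\mu)^\beta$ for all $r$, then
\[
\Prob(\rho_X<\tau a\mu)\le C\tau^\beta\quad\text{for all }\tau>0,
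\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix $r>0$ and $q\in(0,1)$. Call $u$ \emph{heavy} for $S'$ if $\Prob(d(S'z,u)<2r)\ge q/2$ for some $z$. Let $D=16r/(aq^2)$, and consider $n$ heavy points at mutual distances at least $D$. By flexibility, the corresponding events have pairwise intersections of probability at most $q^2/8$. The sum $\Sigma\ge nq/2$ of their probabilities obeys $\Sigma^2\le\Sigma+n^2q^2/8\le\Sigma+\Sigma^2/2$, so $n\le4/q$. Thus $4/q$ balls of radius $D$ cover the heavy points for $S'$. The same holds for $S^{-1}$.

Suppose that the event $\{d(SgS'z,w)<r\}$ has probability greater than $q$. By Fubini's theorem, it contains a pair $(s,s')$ such that both sections through $(s,s')$ have probability at least $q/2$. Then $u=s'z$ is heavy for $S'$, the point $v=s^{-1}w$ is heavy for $S^{-1}$, and $d(gu,v)<r$. So $g$ maps the center of a ball in the first cover to within $r+2D$ of the center of a ball in the second. The covers do not depend on $g$, and hence
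\[
\Prob_X\big(Q_{SgS'}(r)>q\text{ at }g=X\big)\le16q^{-2}Q_X(r+2D)\le Cq^{-3}\big(r/(a\mu)\big)^\beta .
\]
If $\rho_g<\tau a\mu$, then $Q_{SgS'}(2^{-i}\tau a\mu)>2^{-(i+1)\alpha}$ for some integer $i\ge0$. Since $\beta=6\alpha$, summing the last estimate over $i$ proves the lemma.
\end{proof}

\section{The Size of the Spectrum in Finite Energy Windows}\label{sec:small}

We now make the spectrum of a periodic operator thin by a perturbation whose size is controlled at every level of the chain.

\begin{lemma}\label{l:small}
Let $V\in\bigcup P_n$, $R,K\ge1$, and $\varepsilon\in[0,1/4]$. Put $\nu_i=N_i^\varepsilon(T_iT_{i+1})^{-1/2}$. There is a constant $D$ such that, for every large $n$, there are arbitrarily large members $T$ of the chain and $T$-periodic potentials $\widetilde V$ with
\begin{equation}\label{e:size}
\|\widetilde V-V\|_\infty\le D\nu_n,\qquad e_i(\widetilde V-V)\le D\nu_i\quad(i\ge n),
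\end{equation}
and with the following property.
\begin{enumerate}
\item[(i)] If $\varepsilon>0$, then for $1/R\le|\lambda|\le R$, each band of $H_{\lambda\widetilde V}$ meets $[-R,R]$ in a set of length at most $T^{-K}$.
\item[(ii)] If $\varepsilon=0$, then $\Leb(\sigma(H_{\widetilde V})\cap[-R,R])<1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\{(E,\lambda):|E|\le R,\ 1/R\le|\lambda|\le R\}$, and take $c_0$ from Lemma~\ref{l:flex} with $R'=R(\|V\|_\infty+2)$. Fix an integer $F\ge1$ and put $p=\beta F/2$. If $\varepsilon>0$, we take $F$ so large that $\varepsilon p\ge2K+5$. Large constants $g$ and $m_*$ will be chosen next, in this order and independently of $n$.

Let $S_0=T_n$, and let $S_{j+1}$ be the first member of the chain that is at least $m_*S_j$. Put
\[
m_j=S_{j+1}/S_j,\qquad \ell_j=\lfloor m_j/3F\rfloor,\qquad a_j=g\,m_j^{\varepsilon-1/2}\le1 .
\]
A \emph{shift of strength $a$} on an interval of length $L$ is the random function $at\chi/L$ of Lemma~\ref{l:flex}, with $\chi$ vanishing at the endpoints.

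Cut $[0,S_{j+1}]$ into $m_j$ \emph{blocks} of length $S_j$, and mark $F$ disjoint groups of $3\ell_j$ consecutive blocks. Divide each group into equal thirds: a \emph{spacer}, a \emph{middle part}, and another spacer. The \emph{control} $\xi_{j+1}$ is the sum of independent shifts of strength $a_{j+1}$ on the $2F$ spacers. The initial control $\xi_0$ is given by Claim~\ref{c:seed} below. For all $j$ we have $\|\xi_j\|_\infty\le6Fa_j/S_j$.

We define random $S_j$-periodic potentials $V_j$, starting with $V_0=V$. In each middle part of $[0,S_{j+1}]$, lay out the pieces of a word of length $\ell_j$, giving $k_i$ consecutive blocks to each $Y_{i,\cdot}$ and each $Z_{i,\cdot}$. On every block of a $Y$-piece, add to $V_j$ an independent copy of $\xi_j$. On every $Z$-piece, add an independent shift of strength $1$. Change nothing else, and extend the result periodically to get $V_{j+1}$.

For large $m_*$ we have $1/k_i\le a_j$, so
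\[
\|V_{j+1}-V_j\|_\infty\le6Fg\,S_j^{-1/2-\varepsilon}S_{j+1}^{\varepsilon-1/2}.
\]
These bounds decrease at least by a factor $2$ with each step. If $S_j\le T_i<S_{j+1}$, then $T_i<m_*S_j$ and $T_{i+1}\le S_{j+1}$, so the $j$th bound is at most $6Fgm_*\nu_i$. Hence every realization of every $V_j$ satisfies \eqref{e:size} with $D=12Fgm_*$. We take $n$ so large that $V\in P_n$, $T_n\ge8$, and $D\nu_n\le1$.

Fix $(E,\lambda)\in\Omega$. Let $A_j$ be the transfer matrix of $\lambda(V_j+\xi_j)$ across $[0,S_j]$ at energy $E$, where $V_j$ is held fixed and only $\xi_j$ is random. Put
\[
\rho_j=\rho(A_j),\qquad\mu_j=c_2\sqrt{\ell_j}\,\rho_j .
\]
These numbers are functions of $V_j$, $E$, and $\lambda$.

\begin{claim}\label{c:seed}
There is a random continuous $\xi_0$, supported in $(0,1)$, with $\|\xi_0\|_\infty\le a_0/S_0$ and $\inf_\Omega\rho_0>0$.
\end{claim}

\begin{proof}[Proof of Claim]
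Choose an interval in $(0,1)$ so short that no nontrivial real solution for $\lambda V$ at energy $E$ vanishes twice in it, for any $(E,\lambda)\in\Omega$. Take nonzero continuous $\chi_1,\chi_2,\chi_3\ge0$ supported in disjoint subintervals of it, and let $\xi_0=\sum t_k\chi_k$. If $y_1,y_2$ are the fundamental solutions, then at $t=0$,
\[
A_0^{-1}\frac{\partial A_0}{\partial t_k}=\lambda\int\chi_k\begin{pmatrix}y_1y_2&y_2^2\\-y_1^2&-y_1y_2\end{pmatrix}dx .
\]
The determinant of the values of $(y_1^2,y_1y_2,y_2^2)$ at $x_1<x_2<x_3$ is, up to sign,
\[
\prod_{k<l}\big(y_1(x_k)y_2(x_l)-y_1(x_l)y_2(x_k)\big).
\]
It does not vanish on our interval and so has constant sign. Thus the three derivatives are linearly independent. By compactness of $\Omega$ and the inverse function theorem, $t\mapsto A_0$ is injective with Jacobian bounded below on a small cube about $0$, uniformly over $\Omega$. Let $t$ be uniform on such a cube. Then the law of $A_0$ has uniformly bounded density with respect to Haar measure. The Haar measure of $\{A:d(Az,w)<r\}$ is proportional to the area of a ball of radius $r$. So $Q_{A_0}(r)\le Cr^2$ for $r\le1$, and the claim follows.
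\end{proof}

Condition on $V_j$. By Lemmas~\ref{l:flex} and \ref{l:amp}, the transfer matrices $X^{(1)},\dots,X^{(F)}$ of $\lambda V_{j+1}$ across the middle parts are independent and satisfy
\begin{equation}\label{e:words}
Q_{X^{(f)}}(r)\le(r/\mu_j)^\beta .
\end{equation}
The matrix $A_{j+1}$ contains $F$ factors of the form $SX^{(f)}S'$, where the spacer matrices $S,S'$ are independent and $c_0a_{j+1}$-flexible. Their laws depend only on $V_j$. When the $X^{(f)}$ are held fixed, $\rho_{j+1}$ is at least the scale of each of these factors. So Lemma~\ref{l:regen} gives
\[
\Prob\big(\rho_{j+1}<\tau c_0a_{j+1}\mu_j\mid V_j\big)\le(C\tau^\beta)^F=C^F\tau^{2p}.
\]
Since $\sqrt{\ell_{j+1}}\,a_{j+1}\ge g\,m_{j+1}^\varepsilon/\sqrt{6F}$, it follows that
\[
\Ex\big[(\mu_j/\mu_{j+1})^p\mid V_j\big]\le C(F,c_0)\,(g\,m_{j+1}^\varepsilon)^{-p}.
\]
Choose $g$ so that the right side is at most $\frac12m_{j+1}^{-\varepsilon p}$. With Claim~\ref{c:seed} we obtain
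\begin{equation}\label{e:moment}
\Ex\,\mu_J^{-p}\le C\,2^{-J}S_{J+1}^{-\varepsilon p}\quad\text{on }\Omega .
\end{equation}
From now on, constants may depend on $n$ but not on $J$.

\emph{The case $\varepsilon>0$.} Put $T=S_{J+1}$ and $M=T^{K+1}$. Let $\mathcal M(E,\lambda)$ be the largest norm of a transfer matrix of $\lambda V_{J+1}$ between two points of $[0,T]$. Since $d(A\cdot i,i)=2\log\|A\|$, the bound \eqref{e:words} for the $F$ independent middle parts gives
\[
\Prob(\mathcal M\le2M\mid V_J)\le\min\{1,(C\log T/\mu_J)^{2p}\}\le(C\log T/\mu_J)^p .
\]
By \eqref{e:moment} and Fubini's theorem, there is a realization $\widetilde V=V_{J+1}$ for which $\{\mathcal M\le2M\}\subseteq\Omega$ has area at most $C(\log T)^pT^{-2K-5}$.

Suppose that $\mathcal M\le M$ at some point of $\Omega$. Gronwall's inequality then gives $\mathcal M\le2M$ within distance $c/(TM)$ of that point, hence on a set of area at least $cT^{-2K-4}$. For large $J$ this is a contradiction, so $\mathcal M>M$ on all of $\Omega$. At interior points of bands, \eqref{e:int} and \eqref{e:dos} give
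\[
M<\mathcal M\le\sup(|\psi_E|^2+|\psi_E'|^2)\le C\vartheta'(E).
\]
So each band meets $[-R,R]$ in a set of length at most $C/M\le T^{-K}$.

\emph{The case $\varepsilon=0$.} Take $\lambda=1$, and let $E$ be interior to a band of $H_{V_J}$. The point $z=\psi_E'(0)/\psi_E(0)$ is fixed by the monodromy matrix of $V_J$. The coefficient matrix in \eqref{e:voc} has norm $|w||\psi|^2$, so every value of $\xi_J$ gives $d(A_Jz,z)\le2\|\xi_J\|_\infty\int_0^{S_J}|\psi_E|^2$. The same bound then holds for $\rho_J$. As $\sqrt{\ell_J}\,a_J\le g$, we get $\mu_J\le C\vartheta'(E)/S_J$.

At most $CS_J$ bands meet $[-R,R]$. Therefore the part of $\sigma(H_{V_J})\cap[-R,R]$ where $\mu_J\ge M$ has measure at most $C/M$. By \eqref{e:moment}, the set $\{E\in[-R,R]:\mu_J<M\}$ has expected measure at most $CM^p2^{-J}$. Taking first $M$ and then $J$ large, we find a realization $\widetilde V=V_J$ that satisfies (ii).
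\end{proof}

\section{Singular Continuous Spectrum of Zero Measure and Zero Dimension}\label{sec:generic}

\begin{proof}[Proof of Theorems~\ref{t:dim} and \ref{t:meas}]
For Theorem~\ref{t:dim} we may assume $\varepsilon\le1/4$, and for Theorem~\ref{t:meas} we put $\varepsilon=0$. In both cases $\nu_i/\omega_i=N_i^\varepsilon/\Delta_i\to0$.

The union of the $P_n$ is dense in $\LP^\omega$. Indeed, if $U\in P_n$ and $\|V-U\|_\infty\le2e_n(V)$, then monotonicity of $\omega$ gives $\|V-U\|_\omega\le2e_n(V)+2\sup_{i\ge n}e_i(V)/\omega_i$. In the same way, \eqref{e:size} implies
\begin{equation}\label{e:close}
\|\widetilde V-V\|_\omega\le D\nu_n+D\sup_{i\ge n}\nu_i/\omega_i\longrightarrow0\qquad(n\to\infty).
\end{equation}
Here it is essential that $D$ does not depend on $n$.

Let $\varepsilon>0$ and let $R$ be a positive integer. Let $\mathcal U_R$ consist of those $V$ for which there is $r\in(0,1/R)$ with the following property: whenever $1/R\le|\lambda|\le R$, the set $\sigma(H_{\lambda V})\cap[-R,R]$ is covered by at most $r^{-1/R}$ open intervals of length $r$. A finite open cover survives small changes of $(V,\lambda)$, and the set of couplings is compact, so $\mathcal U_R$ is open. Apply Lemma~\ref{l:small}(i) with $K=2R$. It gives covers by $CT$ intervals of length $r=2T^{-2R}$, and $CT\le r^{-1/R}$ for large $T$. By \eqref{e:close}, $\mathcal U_R$ is dense. For $V\in\bigcap_R\mathcal U_R$ and $\lambda\ne0$, every bounded subset of $\sigma(H_{\lambda V})$ has lower box-counting dimension zero. So the spectrum has Hausdorff dimension zero and measure zero.

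If $\varepsilon=0$, let instead $\mathcal U_R=\{V:\Leb(\sigma(H_V)\cap[-R,R])<1/R\}$. This set is open for the same reason, and it is dense by Lemma~\ref{l:small}(ii) and \eqref{e:close}.

It remains to exclude eigenvalues. The set
\[
\mathcal G=\bigcap_{k\ge1}\bigcup_{n\ge k}\{V:e_n(V)<k^{-T_n}\}
\]
is a $G_\delta$ that contains every $P_n$. Gordon's theorem \cite{Gordon} states that a bounded potential has no eigenvalues if it has periodic approximants with periods $\tau_k\to\infty$ and uniform errors $o(C^{-\tau_k})$ for every $C$. This applies to $\lambda V$ for all $V\in\mathcal G$ and all $\lambda$. On the residual set $\mathcal G\cap\bigcap_R\mathcal U_R$, the spectra in question have zero measure and carry no eigenvalues. They are therefore purely singular continuous and have no isolated points.
\end{proof}

\section{Absolutely Continuous Spectrum at the Critical Speed}\label{sec:ac}

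We will follow Floquet frames from each period to the next, and show that their average response to a bounded perturbation decays. For a function $f$ on $[0,T]$, put
\[
[f]_T=\sup_{0\le x\le T}\Big|\frac1T\int_0^xf\Big| .
\]
Integration by parts gives
\begin{equation}\label{e:bv}
[uf]_T\le(\|u\|_\infty+T\|u'\|_\infty)[f]_T .
\end{equation}
A \emph{test function} is a real measurable $W$ with $|W|\le1$. For a finite list $\bW$ of test functions on $[0,T]$, let $s(\psi,\bW)$ be the quadratic mean of $[W\psi^2]_T$ over $W\in\bW$. We write $A\lesssim B$ for $A\le CB$ with an absolute constant $C$.

\subsection{Changing the Energy}

Let $\phi$ be a frame for a $T$-periodic potential. Its Cauchy data satisfy $(\phi',\phi)(T)=A\,(\phi',\phi)(0)+B\,(\bar\phi',\bar\phi)(0)$ with $|A|^2-|B|^2=1$. We call $|B|$ the \emph{defect} of $\phi$. Floquet frames have defect zero.

\begin{lemma}\label{l:move}
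Let $I$ be an interval of length $1/T$. Let $\phi$ be a frame at an energy $E_0\in I$, bounded by $M\le3$ on $[0,T]$, and put $s_*=|B|+[\phi^2]_T$.
\begin{enumerate}
\item[(i)] $\Leb\{E\in I:\gamma(E)\le t\}\lesssim t/T$ for all $t\ge s_*$.
\item[(ii)] If $E\in I$ and $\gamma=\gamma(E)\ge s_*$, then $\psi_E$ is bounded by $(1+Cs_*/\gamma)M$, and $[W\psi_E^2]_T\lesssim[W\phi^2]_T+s_*/\gamma$ for all test functions $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s_*\le1$. Let $\phi_E=\ca\phi+\cb\bar\phi$ be the solution at energy $E$ with the initial data of $\phi$. Use \eqref{e:voc}--\eqref{e:ibp} with $w=E_0-E$, together with \eqref{e:bv}. They give $\ca=e^{-i\Theta}+O(s_*)$, $\cb=O(s_*)$, and $|\ca'|+|\cb'|\lesssim1/T$. The coefficients $A,B$ for $\phi_E$ are
\[
A_E=\ca(T)A+\cb(T)\bar B=e^{i\theta(E)}+O(s_*),\qquad B_E=\ca(T)B+\cb(T)\bar A=O(s_*).
\]
Here $\theta$ is affine with slope $\frac12\int_0^T|\phi|^2\asymp T$. Since $\gamma^2=((\im A_E)^2-|B_E|^2)_+$, the inequality $\gamma\le t$ forces $|\sin\theta|\lesssim t$. This proves (i).

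For (ii), write $\psi_E=u\phi_E+v\bar\phi_E$ with constants satisfying $|u|^2-|v|^2=1$. Diagonalizing the monodromy matrix gives $|B_E|=2|uv|\gamma$, so $|v|\lesssim s_*/\gamma$. Thus $\psi_E=(u\ca+v\bar\cb)\phi+(u\cb+v\bar\ca)\bar\phi$, and the second coefficient is $O(s_*/\gamma)$. The bound on $\psi_E$ follows because $|\ca|^2-|\cb|^2=1$, and the bound on $[W\psi_E^2]_T$ follows from \eqref{e:bv}.
\end{proof}

\subsection{Changing the Period}

For a test function $W$ on $[0,mT]$, let $W_l=W(\cdot+lT)|_{[0,T]}$ for $0\le l<m$. For a list $\bW$ of such functions, let $\widetilde\bW$ be the list of all their pieces $W_l$.

\begin{lemma}\label{l:step}
There is an absolute constant $h_*>0$ with the following property. Let $U$ be $T$-periodic and let $I$ be an interval of length $1/T$. Let $\psi$ be a Floquet frame at an energy in $I$, bounded by $2$, with $s_*=[\psi^2]_T\le h^2$ and $h\le h_*$. Put $G=\{E\in I:\gamma(E)\ge h\}$. Let $w=\delta m^{-1/2}T^{-1}W^0$, where $m$ is a positive integer, $0<\delta\le1$, and $W^0$ is a continuous $mT$-periodic test function. Put $L=\log(3m)$.

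Then each test function $W$ on $[0,mT]$ can be assigned a function $\Xi(\cdot,W)\ge0$ on $G$ so that the following hold.
\begin{enumerate}
\item[(i)] The quadratic mean $\Xi(E,\bW)$ over any list $\bW$ satisfies
\[
\int_G\Xi(E,\bW)^{1/4}\,dE\lesssim|I|\,\big(s(\psi,\widetilde\bW)+s_*\big)^{1/4}.
\]
\item[(ii)] Let $E\in G$, and suppose that $Y=\delta\,\Xi(E,W^0)$ obeys $L^3Y\le h_*$. Let $\phi$ be the frame for $U+w$ with the initial data of $\psi_E$. On $[0,mT]$, its bound exceeds that of $\psi_E$ by a factor of at most $1+CLY$. Its defect for the period $mT$ is $O(Y)$, and
\[
[W\phi^2]_{mT}\lesssim m^{-1/2}L\,\Xi(E,W)+Y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\delta m^{-1/2}$ and $u_l=[W_l\psi^2]_T+s_*$. By Lemma~\ref{l:move}, for $E\in G$ the frame $\psi_E$ is bounded by $3$ and $[W_l\psi_E^2]_T\lesssim u_l/\gamma$. Let $\Theta=\frac12\int_0^xw|\psi_E|^2$. For an interval $\Gamma$ of integers, put
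\[
c_l=\frac1T\int_{lT}^{(l+1)T}W\psi_E^2e^{-2i\Theta},\qquad c_\Gamma=\sum_{l\in\Gamma}c_l ,
\]
where $c_l=0$ for $l\ge m$. By \eqref{e:bv}, $c_l$ and the corresponding partial integrals are $O(u_l/\gamma)$. We use dyadic intervals inside the smallest interval $[0,2^k)$ that contains $[0,m)$. They form $O(L)$ generations. Define
\[
\mathfrak S^2=\sum_{\Gamma\text{ dyadic}}|c_\Gamma|^2,\qquad
\mathfrak L=|c_{[0,m)}|+\frac1m\sum_{n<m}|c_{[0,n)}|+\frac1\gamma\Big(\sum_lu_l^2\Big)^{1/2},
\]
and $\Xi(E,W)=m^{-1/2}(L^{-1/2}\mathfrak S+\mathfrak L)$. For $t=1,\frac12,\frac14,\dots$, let $G_t=\{E\in G:t\le\gamma<2t\}$. Lemma~\ref{l:move}(i) gives $\Leb(G_t)\lesssim t/T$.

\begin{claim}\label{c:orth}
If $t\ge C_0a$ with a large absolute constant $C_0$, then for every interval $\Gamma$,
\[
\int_{G_t}|c_\Gamma|^2\,dE\lesssim t^{-3}T^{-1}\sum_{l\in\Gamma}u_l^2 .
\]
\end{claim}

\begin{proof}[Proof of Claim]
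Fix $E'\in G_t$, and consider the complex disc $|E-E'|<r=ct/T$, with $c$ small. Apply \eqref{e:voc}--\eqref{e:ibp} to the frame $\psi_{E'}$ and the constant perturbation $E'-E$. In the basis $\psi_{E'},\bar\psi_{E'}$, the monodromy matrix at $E$ differs from $\mathrm{diag}(e^{i\vartheta(E')},e^{-i\vartheta(E')})$ by $O(ct)$. Its off-diagonal entries are $O(ct[\psi_{E'}^2]_T)$.

The unperturbed eigenvalues are at least $2t$ apart. Hence $\vartheta$ extends analytically to the disc, with $\vartheta-\vartheta(E')=O(t)$. There are analytic eigenvectors $(1,v_+)$ and $(v_-,1)$ with $v_\pm=O(c[\psi_{E'}^2]_T)$. Dividing them by $(1-v_+v_-)^{1/2}$ gives analytic Floquet solutions $\psi_E^\pm$ that are bounded on $[0,T]$. For real $E$, these are $\psi_E$ and $\bar\psi_E$, with a choice of phase that does not affect $|c_\Gamma|$. As in Lemma~\ref{l:move},
\[
[W_l(\psi_E^+)^2]_T\lesssim[W_l\psi_{E'}^2]_T+[\psi_{E'}^2]_T\lesssim u_l/t
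\]
throughout the disc. We continue $|\psi_E|^2$ analytically as the periodic function $\psi_E^+\psi_E^-$.

Write $c_l=e^{i\Phi_l}\tilde c_l$, where $\Phi_l=2l\vartheta-2\Theta(lT)$. By \eqref{e:bv}, the analytic function $\tilde c_l$ is $O(u_l/t)$ on the disc. Also $\Theta(lT)-\Theta(l'T)=O(a|l-l'|)$ there. So $\Phi_l-\Phi_{l'}$ varies by $O(t|l-l'|)$ on the disc. At real $E$ with $|E-E'|\le r/2$, its derivative has modulus $\gtrsim T|l-l'|$, by \eqref{e:dos}, Cauchy's estimate, and $t\ge C_0a$.

Let $\chi\ge0$ be a smooth cutoff supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Two integrations by parts, with Cauchy's estimates for the derivatives, give
\[
\Big|\int\chi\Big(\frac{E-E'}r\Big)c_l\bar c_{l'}\,dE\Big|\lesssim\frac{r\,t^{-2}u_lu_{l'}}{(1+t|l-l'|)^2}.
\]
The sum over $l,l'\in\Gamma$ is $O(t^{-2}T^{-1}\sum_\Gamma u_l^2)$. Finally, $O(1/t)$ intervals $|E-E'|\le r/4$ cover $G_t$.
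\end{proof}

Let $u$ be the quadratic mean of the $u_l$ over all $l$ and all $W\in\bW$, so that $u\le s(\psi,\widetilde\bW)+s_*$. For $t\ge C_0a$, the claim gives $\int_{G_t}\Xi(E,\bW)^2\lesssim t^{-3}u^2/T$. By H\"older's inequality,
\[
\int_{G_t}\Xi(E,\bW)^{1/4}\,dE\lesssim t^{1/2}u^{1/4}/T,
\]
which is summable in $t$. For $t<C_0a$ we use the trivial bound $\Xi(E,\bW)\lesssim\sqrt m\,u/t$. These $t$ contribute $O(m^{1/8}a^{3/4}u^{1/4}/T)$, and $a\le m^{-1/2}$. This proves (i).

For (ii), take $W=W^0$ in the definitions above, and let $Z$ solve \eqref{e:Z} for the frame $\psi_E$. Fix $n\le m$ and replace $\mathcal F$ by zero beyond $nT$. For a dyadic $\Gamma$, write the propagator across the corresponding blocks as $I+\Lambda_\Gamma+\mathcal R_\Gamma$, where $\Lambda_\Gamma$ is the integral of $\mathcal F$. Then $\|\Lambda_\Gamma\|=\frac a2|c_{\Gamma\cap[0,n)}|$. In each generation at most one interval is cut by $n$. Its remaining part is a union of $O(L)$ dyadic intervals, so its sum is $O(\sqrt L\,\mathfrak S)$. Therefore
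\[
\sum_\Gamma\|\Lambda_\Gamma\|^2\lesssim a^2L^2\mathfrak S^2\lesssim L^3Y^2\le Y .
\]
Let $r_k$ be the sum of $\|\mathcal R_\Gamma\|$ over the intervals of length $2^k$. By \eqref{e:ibp}, we have $r_0\lesssim a^2\sum_lu_l/\gamma\lesssim Y$. Multiplying the propagators of the two halves of each interval gives
\[
r_{k+1}\le r_k+r_k^2+\sum_{|\Gamma|=2^k}\|\Lambda_\Gamma\|^2 .
\]
There are $O(L)$ generations and $LY\le h_*$ is small, so induction gives $r_k\lesssim Y$ for all $k$. An incomplete block contributes $O(au_l/\gamma)=O(Y)$, again by \eqref{e:ibp}. Hence
\[
\|Z(x)-I\|\lesssim a|c_{[0,n)}|+Y,\qquad n=\lfloor x/T\rfloor .
\]
The right side is always $O(LY)$. By the definition of $\mathfrak L$, it is $O(Y)$ at $x=mT$ and also on average over $[0,mT]$. The first two assertions of (ii) follow.

Finally, $\phi^2=\psi_E^2e^{-2i\Theta}+O(\|Z-I\|)$. For any $W$, the partial integrals of $T^{-1}W\psi_E^2e^{-2i\Theta}$ are $O(\sqrt L\,\mathfrak S+\mathfrak L)=O(\sqrt m\,L\,\Xi(E,W))$. This gives the last assertion.
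\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Theorem~\ref{t:ac}]
Put $U(x)=k^{-2}V(x/k)$. We must show that the set of $E\in[1,2]$ at which all solutions for $U$ are bounded has measure tending to $1$ as $k\to\infty$. After dropping finitely many periods, we may assume that $T_0\ge2$ and, in case (a), that $T_{n+1}\le T_n^\kappa$ for all $n$ with $\kappa\ge2$. In case (b), put $\kappa=2$. A large $N_*$ and a small $\delta$, depending only on $\kappa$, will be chosen below.

Let $n_1=0$ and $n_{j+1}=\max\{n:T_n<N_*T_{n_j+1}\}$. Put
\[
S_0=kT_0,\qquad S_j=kT_{n_j}\ \ (j\ge1),\qquad m_j=S_{j+1}/S_j,\qquad L_j=\log(3m_j).
\]
For $j\ge1$ we have $N_{n_j}\le m_j<N_*N_{n_j}$ and $m_jm_{j+1}\ge N_*$. Let $U_0=0$. For $j\ge1$, let $U_j$ be the rescaling of an element of $P_{n_j}$ within $2e_{n_j}(V)$ of $V$. Put $\delta_j=\delta$ in case (a), and $\delta_j=\delta L_j^{-3}$ in case (b). Rescaling multiplies the product of amplitude and period by $1/k$. So for large $k$ and all $j\ge0$,
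\begin{equation}\label{e:scaled}
\|U-U_j\|_\infty,\ \|U_{j+1}-U_j\|_\infty\le\delta_jm_j^{-1/2}S_j^{-1}.
\end{equation}
In both cases $\delta_jL_j^3\le C_1\kappa^{3j}$, where $C_1$ does not depend on $k$.

Fix a small $h>0$ and let $h_j=2^{-j}h$. We construct families $\mathcal I_j$ of disjoint intervals of length $1/S_j$, with decreasing unions $\mathcal Z_j\subseteq[1,2]$. Each $I\in\mathcal I_j$ will carry a Floquet frame $\psi_I$ for $U_j$ at an energy $E_I\in I$. This frame will be bounded by $M_j\le2$ and will satisfy $[\psi_I^2]_{S_j}\le h_j^2$. Put
\[
K_j=\sup_\bW\sum_{I\in\mathcal I_j}|I|\,s(\psi_I,\bW)^{1/4},
\]
where $\bW$ ranges over all finite lists of test functions on $[0,S_j]$.

Let $\mathcal I_0$ cover $[1,2]$ up to a set of measure $1/S_0$. Take any $E_I\in I$, and let $\psi_I=E_I^{-1/4}e^{i\sqrt{E_I}x}$ and $M_0=3/2$. Then $[\psi_I^2]_{S_0}\lesssim1/S_0$, which is less than $h^2$ for large $k$. By \eqref{e:bv}, $[W\psi_I^2]_{S_0}\lesssim[We^{2i\sqrt Ex}]_{S_0}$ for all $E\in I$. Split $[0,S_0]$ into about $S_0^{1/3}$ equal parts and use Plancherel's theorem on each. This bounds the norm of the right side in $L^2([1,2],dE)$ by $CS_0^{-1/3}$. Hence $K_0\to0$ as $k\to\infty$.

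Given $I\in\mathcal I_j$, apply Lemma~\ref{l:step} with $T=S_j$, $m=m_j$, and $w=U_{j+1}-U_j$, and with $h_j,\delta_j$ in place of $h,\delta$. The function $W^0$ does not depend on $I$. Let $G_I^*$ be the set of $E\in G$ with
\[
\delta_jL_j^3\,\Xi(E,W^0)+m_j^{-1/2}L_j\,\Xi(E,1)\le h_{j+1}^3 .
\]
Divide $I$ into $m_j$ equal intervals. Put such an interval $J$ in $\mathcal I_{j+1}$ if $G_I^*$ contains at least half of it. The discarded measure is at most $2\Leb(I\setminus G_I^*)$. Lemma~\ref{l:move}(i), Lemma~\ref{l:step}(i), and Chebyshev's inequality give
\begin{equation}\label{e:loss}
\Leb(\mathcal Z_j\setminus\mathcal Z_{j+1})\lesssim h_j+h_j^{-3/4}(1+\delta_jL_j^3)^{1/4}K_j .
\end{equation}

Let $J\in\mathcal I_{j+1}$ and $E\in J\cap G_I^*$. The frame $\phi$ of Lemma~\ref{l:step}(ii) is bounded by $(1+Ch_j)M_j$. Its defect and $[\phi^2]_{S_{j+1}}$ are $O(h_{j+1}^3)$. By Lemma~\ref{l:move}(i), applied to $U_{j+1}$, there is $E_J\in J$ at which the function $\gamma$ of $U_{j+1}$ exceeds a positive absolute constant. Fix one such $E_J$, and let $\psi_J$ be the Floquet frame there. By Lemma~\ref{l:move}(ii), $\psi_J$ is bounded by $M_{j+1}=(1+C'h_j)M_j$, and $[\psi_J^2]_{S_{j+1}}\lesssim h_{j+1}^3$. For small $h$ we thus have $M_{j+1}\le2$ and $[\psi_J^2]_{S_{j+1}}\le h_{j+1}^2$, as required.

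The same lemma can be applied from \emph{every} $E\in J\cap G_I^*$, with the same $\psi_J$. It gives
\[
s(\psi_J,\bW)\lesssim m_j^{-1/2}L_j\big(\Xi(E,\bW)+\Xi(E,1)\big)+\delta\,\Xi(E,W^0).
\]
Take fourth roots, average over $E\in J\cap G_I^*$, and sum over $J$ and $I$. Lemma~\ref{l:step}(i) yields
\[
K_{j+1}\lesssim\big((m_j^{-1/2}L_j)^{1/4}+\delta^{1/4}\big)K_j .
\]
The factor on the right is always bounded. For $j\ge1$, one of $m_j,m_{j+1}$ is at least $\sqrt{N_*}$. So we can choose $N_*$ and $\delta$ such that $K_{j+2}\le(8\kappa)^{-2}K_j$ for $j\ge1$. Summing \eqref{e:loss}, we find that $\mathcal Z=\bigcap_j\mathcal Z_j$ satisfies
\[
\Leb([1,2]\setminus\mathcal Z)\le S_0^{-1}+Ch+C_2h^{-3/4}K_0,
\]
with $C_2$ independent of $k$ and $h$. This is as small as we wish if first $h$ is small and then $k$ is large.

Let $E\in\mathcal Z$. For each $j$, it lies in some $I\in\mathcal I_j$, and $\|U-U_j\|_\infty+|E-E_I|\le2/S_j$ by \eqref{e:scaled}. The frame $\psi_I$ is bounded by $2$ on $\R$. By \eqref{e:voc} and Gronwall's inequality, the transfer matrices of $U$ at energy $E$ are bounded on $[-S_j,S_j]$ by an absolute constant. Since $j$ is arbitrary, all solutions are bounded.

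Finally, for a bounded potential, almost every energy at which all solutions are bounded belongs to the essential support of the absolutely continuous spectrum \cite{Simon}. This proves the last assertion of the theorem.
\end{proof}

\end{document}
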